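\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\foc}{\operatorname{foc}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
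\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sR}{{}^{\ast}\!R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Canonical extensions and covering blocks]{Canonical extensions of height zero characters and the going-up problem for blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every character in an $\ell$-block of a finite group a virtual character of the defect group, in a way that commutes with all Galois automorphisms. Its determinant lets us carry the theory of canonical extensions from characters of degree prime to $\ell$ to characters of height zero. We deduce a going-up theorem, with control of fields of values, for an arbitrary covering block, and we characterize nilpotent blocks by the fields of values of their height zero characters. We then classify the blocks of a disconnected reductive group that cover a unipotent block, with no restriction on the component group.
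\end{abstract}

\maketitle

\section{Introduction}

Inductive arguments in character theory often have to pass from a character $\theta$ of a normal subgroup $N$ of a finite group $G$ to a character of $G$ above $\theta$. When blocks and Galois automorphisms are both involved, the new character must lie in a prescribed $\ell$-block and must be nearly as rational as $\theta$. Lyons--Mart\'inez--Navarro--Tiep \cite{lmnt} call this the ``going up'' problem. Ruhstorfer and Schaeffer Fry \cite{RSF} solve enough of it for simple groups of Lie type to complete a characterization of groups with a normal $\ell$-complement, and they point out its role in the Alperin--McKay--Navarro conjecture, which has since been reduced to simple groups by Chen \cite{Chen}.

The basic tool at the prime $\ell$ is the canonical extension. If $G/N$ is an $\ell$-group, $\theta$ is $G$-invariant, and $\ell$ divides neither $\theta(1)$ nor the order of $\det\theta$, then $\theta$ has a distinguished extension with the same field of values (see \cite[Ch.~6]{Nav18}). This is used repeatedly in \cite{RSF}. It says nothing about blocks that are not of maximal defect, because all their character degrees are divisible by $\ell$. Our first aim is to supply the same tool for every block.

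Let $B$ be an $\ell$-block of $G$ with defect group $D$ and fusion system $\cF$. To each $\chi\in\Irr(B)$ we attach in Section \ref{sec:restriction} an element
\[
\chi^\natural\in\ZZ_{(\ell)}\Irr(D)\qquad\text{of degree}\qquad \chi(1)/|G:D|_\ell .
\]
For the principal block this is the restriction of $\chi$ to $D$. We call $\chi$ \emph{unimodular} if it has height zero and $\det\chi^\natural=1$. The group $\Lambda(B):=\Irr(D/\foc(\cF))$ acts on the set $\Irr_0(B)$ of height zero characters through the Brou\'e--Puig construction \cite{BP80a}, and this action preserves degrees. We write $\gal:=\Gal(\QQ^{\mathrm{ab}}/\QQ)$.

\begin{theo}\label{thm:A}
Let $B$ be an $\ell$-block of a finite group $G$.
\begin{enumerate}
\item Every $\Lambda(B)$-orbit on $\Irr_0(B)$ contains exactly one unimodular character. Group isomorphisms and elements of $\gal$ map unimodular characters to unimodular characters.
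\item Suppose that $N\lhd G$, that $G/N$ is an $\ell$-group, and that $B$ covers a $G$-invariant block $b$ of $N$. Then restriction is a bijection from the unimodular characters of $B$ onto the $G$-invariant unimodular characters of $b$. Corresponding characters have the same field of values and the same Schur indices.
\end{enumerate}
\end{theo}

In particular, the Clifford obstruction of an invariant unimodular character always has order prime to $\ell$. If a block has a defect group equal to its focal subgroup, then all of its height zero characters are unimodular.

That $\Lambda(B)$ acts freely on $\Irr_0(B)$ is a theorem of Robinson \cite{Rob}. Kessar--Linckelmann--Navarro \cite{KLN} later related the height zero characters to those of Puig's hyperfocal subalgebra, and theirs is the earlier work closest to Theorem \ref{thm:A}. Their setting is $\ell$-adic, whereas $\chi^\natural$ is given by a closed character formula. This is what gives compatibility with all of $\gal$, including complex conjugation, and not only with a decomposition group at $\ell$.

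We next allow arbitrary quotients $G/N$ and arbitrary covering blocks. Let $\QQ(B)$ be the fixed field of the stabilizer of the set $\Irr(B)$ in $\gal$.

\begin{theo}\label{thm:B}
Let $N\lhd G$ and let $\theta\in\Irr(N)$ be $G$-invariant and unimodular. Let $B$ be any block of $G$ covering the block of $\theta$, and put $K:=\QQ(\theta)\QQ(B)$. Then there is some $\chi\in\Irr_0(B)$ above $\theta$ such that $[K(\chi):K]$ is prime to $\ell$.
\end{theo}

The link between extendibility and the existence of height zero characters above $\theta$ goes back to Murai \cite{Mur}. For $N=1$ and $\ell=2$, Theorem \ref{thm:B} contains the result of Gow \cite{Gow} that a real $2$-block has a real character of height zero.

The characterization of normal $\ell$-complements in \cite{lmnt,RSF} restricts the irrationalities at all primes, but concerns only the principal block. Unimodular characters give a criterion of this kind for every block. Set
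\[
X(B):=\{\chi\in\Irr_0(B)\mid [\QQ(\chi):\QQ(B)]\text{ is prime to }\ell\}.
\]

\begin{theo}\label{thm:C}
For an $\ell$-block $B$ of a finite group, the following are equivalent.
\begin{enumerate}
\item $B$ is nilpotent.
\item $X(B)$ contains exactly one unimodular character.
\item Any two members of $X(B)$ differ by the action of $\Lambda(B)$ and a Galois automorphism.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:D}
\begin{enumerate}
\item A real $2$-block $B$ is nilpotent if and only if its real height zero characters lie in a single $\Lambda(B)$-orbit.
\item If $G$ has no normal $\ell$-complement, then its principal $\ell$-block contains a nonlinear irreducible character $\chi$ for which $\chi(1)$, the order of $\det\chi$, and $[\QQ(\chi):\QQ]$ are all prime to $\ell$.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm:C} combines Theorem \ref{thm:A} with the main result of \cite{KLN}. Corollary \ref{cor:D}(2) is in the spirit of Thompson's original argument for normal complements, and it implies \cite[Cor.~B]{RSF}. None of the results above uses the classification of finite simple groups.

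Our second aim concerns the other half of the going-up problem, which is to decide in which covering block a given character lies. For unipotent characters of a disconnected reductive group $\hat\bG$ in characteristic $p$, this is done in \cite[Thm.~D]{RSF} when $\hat\bG/\hat\bG^\circ$ is cyclic of order prime to $p\ell$ and the Dade ramification group is all of $\hat\bG^F$. We remove these assumptions. (The notation is explained in Section \ref{sec:disconnected}.)

\begin{theo}\label{thm:E}
Let $\hat\bG$ be a reductive group with Frobenius endomorphism $F$, and suppose that $\bG:=\hat\bG^\circ$ has simply connected derived subgroup. Let $\ell\neq p$ be odd, good for $\bG$, prime to $|(\Z(\bG)/\Z(\bG)^\circ)^F|$, and different from $3$ if $\bG^F$ has a component of type ${}^3\mathrm{D}_4$. Let $b$ be the unipotent $\ell$-block of $\bG^F$ defined by a $d$-cuspidal pair $(\bL,\lambda)$, and put $\hat L:=\C_{\hat\bG^F}(\Z(\bL)^F_\ell)$ and $\hat\bL:=\bL\hat L$.
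\begin{enumerate}
\item The group $\hat\bL$ normalizes a parabolic subgroup of $\bG$ with Levi complement $\bL$.
\item Block induction is a bijection from the $\N_{\hat\bG^F}(\bL,\lambda)$-orbits of blocks $c$ of $\hat L$ covering the block of $\lambda$ onto the blocks of $\hat\bG^F$ covering $b$.
\item For such a block $c$, a character $\hat\chi\in\cE(\hat\bG^F,1)$ lies in $c^{\hat\bG^F}$ if and only if the $c$-component of $d^1\,\sR^{\hat\bG}_{\hat\bL}(\hat\chi)$ is nonzero.
\item If $\ell\nmid|\hat L:\bL^F|$, then each such $c$ contains a unique $\hat\lambda\in\Irr(\hat L\mid\lambda)$, and the members of $\cE(\hat\bG^F,1)$ in $c^{\hat\bG^F}$ are exactly the constituents of $R^{\hat\bG}_{\hat\bL}(\hat\lambda)$.
\end{enumerate}
\end{theo}

These results stop short of the conjectures that motivate them. We do not prove the Alperin--McKay--Navarro conjecture or Turull's refinement of it (see \cite{FT} for recent progress on the latter), and Theorem \ref{thm:C} is not the equal-degree criterion of \cite[Conj.~F]{lmnt}. We also leave open the $\ell'$-part of $[K(\chi):K]$ in Theorem \ref{thm:B}. The final example of \cite{RSF} shows that it cannot always be made trivial.

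Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:restriction} we construct $\chi^\natural$ and prove Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} and Corollary \ref{cor:D} are proved in Section \ref{sec:goingup}, and Theorem \ref{thm:E} in Section \ref{sec:disconnected}. Section \ref{sec:example} gives two examples.

\section{Preliminaries}\label{sec:prelim}

Standard facts on blocks are taken from \cite{Nav98}. We fix a sufficiently large complete discrete valuation ring $\cO$ of characteristic zero, with residue field $k$ of characteristic $\ell$ and valuation $v$. Block idempotents are viewed in the group algebra over $\QQ^{\mathrm{ab}}$, $\cO$ or $k$ as convenient, and $e_B$ is the idempotent of $B$. Class functions are extended linearly to the group algebra. We write $\Lin(D)$ for the group of linear characters of $D$.

\subsection{Brauer pairs and the Brou\'e--Puig construction}

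Let $(D,e_D)$ be a maximal Brauer pair for a block $B$ of $G$, with fusion system $\cF$. For $R\le D$ let $(R,e_R)$ be the Brauer pair contained in $(D,e_D)$. For $u\in D$ we write $e_u:=e_{\langle u\rangle}$, and $u^\cF$ for the set of $\cF$-conjugates of $u$. Every $B$-Brauer element is $G$-conjugate to some $(u,e_u)$, and the class $u^\cF$ is uniquely determined. By Brauer's second main theorem, $\chi(se)=0$ whenever $\chi\in\Irr(B)$ and $(s,e)$ is a Brauer element not belonging to $B$.

A class function $\xi$ on $D$ is \emph{stable} if it is constant on each $u^\cF$. In that case, for $\chi\in\Irr(B)$, the class function $\xi*\chi$ in $B$ is defined by
\[
(\xi*\chi)(uye_u)=\xi(u)\chi(uye_u)\qquad(u\in D,\ y\in\C_G(u)\ \ell\text{-regular}).
\]
Brou\'e and Puig \cite{BP80a} prove that $\xi*\chi$ is a virtual character if $\xi$ is a stable virtual character. The stable linear characters form the group $\Lambda(B)$. For $\lambda\in\Lambda(B)$, the character $\lambda*\chi$ is irreducible of degree $\chi(1)$. The $\Lambda(B)$-orbits do not depend on $(D,e_D)$, since all maximal pairs are conjugate. If $B$ is nilpotent, then $\Irr_0(B)$ is a single orbit \cite{BP80b}.

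We will need the following criterion.

\begin{theorem}[Kessar--Linckelmann--Navarro \cite{KLN}]\label{thm:KLN}
The block $B$ is nilpotent if and only if the $\ell$-part of $\sum_{\chi\in\Irr_0(B)}\chi(1)^2$ is $|G:D|_\ell^2\,|D:\foc(\cF)|$.
\end{theorem}

\subsection{Galois automorphisms and Brauer pairs}

The partition of $\Irr(G)$ into blocks does not depend on the choice of a prime above $\ell$. Hence $\gal$ permutes the block idempotents of every finite group, and $\QQ(B)\subseteq\QQ(\chi)$ for $\chi\in\Irr(B)$.

\begin{lemma}\label{lem:galois}
For $\sigma\in\gal$, the map $(R,e)\mapsto(R,e^\sigma)$ preserves inclusion of Brauer pairs. In particular, $(D,e_D^\sigma)$ is a maximal $B^\sigma$-Brauer pair with fusion system $\cF$, and $\sigma$ maps $\Lambda(B)$-orbits to $\Lambda(B^\sigma)$-orbits.
\end{lemma}

\begin{proof}
Inclusion is generated by the relations $(R,e)\le(R\langle u\rangle,f)$, where $u$ is an $\ell$-element normalizing $R$. Such a relation holds if and only if $u$ fixes $e$ and $(u,f)$ is a Brauer element for the block $e$ of the group $\C_G(R)\langle u\rangle$. By the second main theorem, the latter means that $\psi(uyf)\ne0$ for some irreducible character $\psi$ in that block and some $\ell$-regular $y\in\C_G(R\langle u\rangle)$. This condition is Galois invariant. The remaining claims follow from the definitions.
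\end{proof}

\subsection{Averaging over fusion}

For a class function $\xi$ on $D$ put
\[
(\Av\xi)(u):=\frac1{|u^\cF|}\sum_{u'\in u^\cF}\xi(u').
\]
This is the orthogonal projection onto the stable class functions.

\begin{lemma}\label{lem:average}
The map $\Av$ preserves $\ZZ_{(\ell)}\Irr(D)$.
\end{lemma}

\begin{proof}
The saturated fusion system $\cF$ has a characteristic idempotent $\omega$, which is a $\ZZ_{(\ell)}$-linear combination of bifree $(D,D)$-bisets. By \cite{Reeh}, the number of fixed points on $\omega$ of the graph of an injective homomorphism $\varphi\colon R\to D$ is $|D|/|\Hom_\cF(R,D)|$ if $\varphi$ lies in $\cF$, and is zero otherwise.

Tensoring with the permutation bimodule of a biset $Y$ sends a character $\xi$ of $D$ to the character
\[
u\longmapsto\frac1{|D|}\sum_{u'\in D}|\{y\in Y\mid uy=yu'\}|\,\xi(u').
\]
Since $|\Hom_\cF(\langle u\rangle,D)|=|u^\cF|$, the element $\omega$ acts as $\Av$.
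\end{proof}

As $\Lin(D)$ is an $\ell$-group, the determinant extends uniquely to a homomorphism
\[
\det\colon\ZZ_{(\ell)}\Irr(D)\longrightarrow\Lin(D).
\]
It commutes with restriction, with group isomorphisms and with $\gal$. For $\lambda\in\Lin(D)$ it satisfies
\begin{equation}\label{eq:det}
\det(\lambda\eta)=\lambda^{\eta(1)}\det\eta .
\end{equation}

\section{Restriction to a defect group}\label{sec:restriction}

\subsection{The construction}

We keep the notation of Section \ref{sec:prelim} and let $S$ be a Sylow $\ell$-subgroup of $G$.

\begin{definition}\label{def:natural}
For $\chi\in\Irr(B)$ and $u\in D$, let
\[
\chi^\natural(u):=\frac{|u^G\cap S|}{|G:D|_\ell\,|u^\cF|}\,\chi(ue_u).
\]
\end{definition}

The function $\chi^\natural$ is stable and does not depend on $S$, and $\chi^\natural(1)=\chi(1)/|G:D|_\ell$. If $B$ is the principal block and $D=S$, then $u^\cF=u^G\cap S$ and $\chi(ue_u)=\chi(u)$ by Brauer's second and third main theorems, so $\chi^\natural=\Res^G_S\chi$.

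\begin{proposition}\label{prop:natural}
Let $\chi\in\Irr(B)$.
\begin{enumerate}
\item We have $\chi^\natural\in\ZZ_{(\ell)}\Irr(D)$ and $\det\chi^\natural\in\Lambda(B)$.
\item We have $(\lambda*\chi)^\natural=\lambda\chi^\natural$ for $\lambda\in\Lambda(B)$.
\item For $\sigma\in\gal$ we have $(\chi^\sigma)^\natural=(\chi^\natural)^\sigma$, where the left side is formed using $(D,e_D^\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ be a stable virtual character of $D$ and let $\mathcal U$ be a set of representatives for the $\cF$-classes of $D$. For $s\in S$, the value $(\bar\xi*\chi)(s)$ is the sum of the values $(\bar\xi*\chi)(se)$ over the $B$-Brauer elements $(s,e)$. Given $u\in\mathcal U$ and $s\in u^G\cap S$, there is exactly one $e$ for which $(s,e)$ is conjugate to $(u,e_u)$, because $\C_G(u)$ fixes $e_u$. Using $|S|=|D|\,|G:D|_\ell$ we get
\[
\langle\Res^G_S(\bar\xi*\chi),1_S\rangle
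=\frac1{|S|}\sum_{u\in\mathcal U}|u^G\cap S|\,\bar\xi(u)\chi(ue_u)
=\frac1{|D|}\sum_{u\in\mathcal U}|u^\cF|\,\bar\xi(u)\chi^\natural(u)
=\langle\chi^\natural,\xi\rangle .
\]
The left side is an integer by the theorem of Brou\'e--Puig.

Now let $\xi\in\Irr(D)$ be arbitrary. Since $\chi^\natural$ is stable, $\langle\chi^\natural,\xi\rangle=\langle\chi^\natural,\Av\xi\rangle$. By Lemma \ref{lem:average}, some multiple of $\Av\xi$ by an integer prime to $\ell$ is a stable virtual character. Thus $\langle\chi^\natural,\xi\rangle\in\ZZ_{(\ell)}$.

If $\varphi\colon R\to D$ lies in $\cF$, then $\chi^\natural\circ\varphi=\Res^D_R\chi^\natural$. Taking determinants shows that $\det\chi^\natural$ is stable. This proves (1). Part (2) holds by definition, and (3) follows from Lemma \ref{lem:galois}.
\end{proof}

\begin{definition}
A character $\chi\in\Irr(B)$ is \emph{unimodular} if it has height zero and $\det\chi^\natural=1_D$.
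\end{definition}

This does not depend on the choice of $(D,e_D)$, as any two choices are conjugate.

\subsection{Normal subgroups of $\ell$-power index}

Let $N\lhd G$ with $G/N$ an $\ell$-group, and suppose that $B$ covers a $G$-invariant block $b$ of $N$. Then $e_B=e_b$ and $G=ND$, and $Q:=D\cap N$ is a defect group of $b$ (see \cite[Cor.~9.6, Thms.~9.17, 9.26]{Nav98}). In particular $|G:D|=|N:Q|$.

We choose Brauer pairs for $B$ and $b$ compatibly, using the Brauer pairs of the $G$-algebra $kNe_b$ (see \cite{BP80a} and \cite[Sec.~3]{KS}). These are the pairs $(R,f)$ with $R$ an $\ell$-subgroup of $G$ and $f$ a block of $\C_N(R)$ such that $\Br_R(e_b)f=f$. Take a maximal one $(D,f_D)$, with subpairs $(R,f_R)$. Since $\C_G(R)/\C_N(R)$ is an $\ell$-group, the sum $e_R$ of the $\C_G(R)$-conjugates of $f_R$ is a block of $\C_G(R)$. Then $(D,e_D)$ is a maximal $B$-Brauer pair with subpairs $(R,e_R)$, while $(Q,f_Q)$ is a maximal $b$-Brauer pair normalized by $D$. Let $\cF_0$ be the fusion system of $b$ on $Q$.

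\begin{proposition}\label{prop:normal}
If $\chi\in\Irr(B)$ restricts to $\theta\in\Irr(b)$, then $\Res^D_Q\chi^\natural=\theta^\natural$.
\end{proposition}

\begin{proof}
Let $u\in Q$, let $C:=\C_G(u)$, and let $C_1$ be the stabilizer of $f_u$ in $C$. We compare the three factors of Definition \ref{def:natural} that depend on $u$.

The class $u^G$ is a union of $|G:NC|$ classes of $N$. They are permuted transitively by $S$, since $G=NS$. Hence
\[
|u^G\cap S|=|G:NC|\;|u^N\cap(S\cap N)|.
\]
Next, $u^\cF$ consists of those $u'\in Q$ for which $(u',f_{u'})$ is $G$-conjugate to $(u,f_u)$. The $G$-class of $(u,f_u)$ is a union of $|G:NC_1|$ classes under $N$. These correspond to $\cF_0$-classes of $Q$, which are permuted transitively by $D$. Hence
\[
|u^\cF|=|G:NC_1|\;|u^{\cF_0}|.
\]
Finally, $\theta$ is $G$-invariant and $\C_N(u)\le C_1$, so
\[
\chi(ue_u)=|C:C_1|\,\theta(uf_u)=|NC:NC_1|\,\theta(uf_u).
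\]
The three indices cancel, and $|G:D|=|N:Q|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Let $\chi\in\Irr_0(B)$, so that $m:=\chi^\natural(1)$ is prime to $\ell$. By Proposition \ref{prop:natural} and \eqref{eq:det},
\[
\det(\lambda*\chi)^\natural=\lambda^m\det\chi^\natural\qquad(\lambda\in\Lambda(B)),
\]
and $\det\chi^\natural\in\Lambda(B)$. As $\lambda\mapsto\lambda^m$ is a permutation of $\Lambda(B)$, the orbit of $\chi$ is regular and has exactly one unimodular member. Invariance under isomorphisms is clear, and invariance under $\gal$ is Proposition \ref{prop:natural}(3).

(2) Let $\chi\in\Irr_0(B)$ and let $\theta$ be a constituent of $\Res^G_N\chi$. Then $\chi(1)/\theta(1)$ is a power of $\ell$, while $\theta(1)_\ell\ge|N:Q|_\ell=\chi(1)_\ell$. So $\chi$ extends $\theta$, and $\theta$ is $G$-invariant of height zero. If $\chi$ is unimodular, then so is $\theta$ by Proposition \ref{prop:normal}.

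Conversely, let $\theta\in\Irr(b)$ be $G$-invariant and unimodular. We show by induction on $|G:N|$ that it has exactly one unimodular extension. Suppose first that $|G:N|=\ell$. Then $\theta$ has an extension $\chi$, which lies in $\Irr_0(B)$. By Proposition \ref{prop:normal}, $\det\chi^\natural$ is a character of $D/Q\cong G/N$. The extensions of $\theta$ are the characters $\beta\chi=(\Res^G_D\beta)*\chi$ with $\beta\in\Lin(G/N)$. By \eqref{eq:det}, exactly one of them is unimodular.

In general, take $M\lhd G$ containing $N$ with index $\ell$. The unique unimodular extension $\theta'$ of $\theta$ to $M$ is $G$-invariant by (1). By induction $\theta'$ has a unique unimodular extension to $G$. Every unimodular extension of $\theta$ to $G$ restricts to a unimodular character of $M$, and so extends $\theta'$. This gives the bijection.

If $\sigma\in\gal$ fixes $\theta$, then it fixes the unimodular extension $\chi$ by uniqueness. Thus $\QQ(\chi)=\QQ(\theta)=:K$. The simple component of $KN$ belonging to $\theta$ maps into the simple component of $KG$ belonging to $\chi$. Both have dimension $\theta(1)^2$, so they are isomorphic and the Schur indices agree.
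\end{proof}

\section{Going up and nilpotent blocks}\label{sec:goingup}

\subsection{Arbitrary covering blocks}

For $x\in\cO G$ and $N\le G$, let $x_N\in\cO N$ be obtained from $x$ by deleting the terms outside $N$.

\begin{lemma}\label{lem:valuation}
Let $N\lhd G$, let $b$ be a block of $N$, and let $\theta\in\Irr_0(b)$ be $G$-invariant. If $B$ covers $b$ and has defect group $D$, then $v(\theta((e_B)_N))=v(|G:D|)$.
\end{lemma}

\begin{proof}
As $b$ is $G$-invariant, $Q:=D\cap N$ is a defect group of $b$, and $z:=(e_B)_N$ satisfies $ze_b=z$. Write $e_B=\Tr_D^G(a)$ with $a\in(\cO G)^D$ and put $w:=\Tr_D^{ND}(a_N)\in\Z(\cO N)$. Then $z=\Tr_{ND}^G(w)$, so that
\begin{equation}\label{eq:trace}
f(z)=|G:ND|\,f(w)
\end{equation}
for every $G$-invariant class function $f$ of $N$.

Let $\tau$ be the permutation character of $N$ on the cosets of a Sylow $\ell$-subgroup, and let $\tau_b$ be its $b$-component. Both are $G$-invariant. The element $z$ is supported on $\ell$-regular elements, and $\tau$ vanishes on all of these except $1$. The coefficient of $1$ in $e_B$ is $|G|^{-1}\sum_{\chi\in\Irr(B)}\chi(1)^2$, which has valuation $v(|G:D|)$ by \cite[Thm.~3.28]{Nav98}. Hence $\tau_b(z)=\tau(z)$ has valuation $v(|G:D|)$. By \eqref{eq:trace},
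\[
v(\tau_b(w))=v(|ND:D|)=v(|N:Q|).
\]
On the other hand, $\tau_b(w)=\sum_{\psi\in\Irr(b)}\langle\tau,\psi\rangle\psi(1)\omega_\psi(w)$, where $\omega_\psi$ is the central character of $\psi$, and $v(\psi(1))\ge v(|N:Q|)$ for each $\psi$. So some $\omega_\psi(w)$ is a unit. These numbers are congruent modulo the maximal ideal of $\cO$, so $\omega_\theta(w)$ is a unit too. Now \eqref{eq:trace} gives
\[
v(\theta(z))=v(|G:ND|)+v(\theta(1))=v(|G:D|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $S$ be a Sylow $\ell$-subgroup of $G$. By Theorem \ref{thm:A}, $\theta$ has an extension $\hat\theta$ to $NS$ with $\QQ(\hat\theta)=\QQ(\theta)$. Let $\Psi$ be the $B$-component of $\Ind_{NS}^G\hat\theta$. Its constituents lie above $\theta$, and it is fixed by $\Gamma:=\Gal(\QQ^{\mathrm{ab}}/K)$.

The $\ell$-regular elements of $NS$ lie in $N$, so $(e_B)_{NS}=(e_B)_N$. As $e_B$ is central,
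\[
\Psi(1)=(\Ind_{NS}^G\hat\theta)(e_B)=|G:NS|\,\theta((e_B)_N).
\]
By Lemma \ref{lem:valuation}, $\Psi(1)_\ell=|G:D|_\ell$. The $\Gamma$-orbit of a constituent $\chi$ contributes $[K(\chi):K]\,\langle\Psi,\chi\rangle\,\chi(1)$ to $\Psi(1)$, and $|G:D|_\ell$ divides $\chi(1)$. Hence some constituent has height zero and an orbit of length prime to $\ell$.
\end{proof}

\subsection{Nilpotent blocks}

Let $U(B)$ be the set of unimodular characters of $B$ and put
\[
s(B):=\sum_{\chi\in U(B)}\chi^\natural(1)^2 .
\]
The $\Lambda(B)$-orbits on $\Irr_0(B)$ are regular, and $U(B)$ is a set of representatives. So Theorem \ref{thm:KLN} says that
\begin{equation}\label{eq:nilp}
B\text{ is nilpotent}\iff\ell\nmid s(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\chi\in X(B)$ and let $\chi_0$ be the unimodular character in its $\Lambda(B)$-orbit. An element of $\gal$ fixing $\chi$ stabilizes this orbit by Lemma \ref{lem:galois}, and hence fixes $\chi_0$. So $\QQ(B)\subseteq\QQ(\chi_0)\subseteq\QQ(\chi)$ and $\chi_0\in X(B)$. This shows that (2) implies (3). Since $X(B)$ is nonempty by Theorem \ref{thm:B} with $N=1$, it also shows that $U(B)\cap X(B)$ is nonempty.

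If $B$ is nilpotent, then $|U(B)|=1$. Thus (1) implies (2).

Assume (3). The group $\Gamma:=\Gal(\QQ^{\mathrm{ab}}/\QQ(B))$ acts on $U(B)$, and $U(B)\cap X(B)$ is the union of the orbits of length prime to $\ell$. By (3) and Theorem \ref{thm:A}(1), there is exactly one such orbit. It contributes a number prime to $\ell$ to $s(B)$, and every other orbit contributes a multiple of $\ell$. By \eqref{eq:nilp}, $B$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) If $B$ is a real $2$-block, then $\QQ(B)$ is a real field. For $\chi\in X(B)$, complex conjugation then restricts to an element of the odd order group $\Gal(\QQ(\chi)/\QQ(B))$, so $\chi$ is real. Hence the ``if'' part follows from Theorem \ref{thm:C}. The converse holds because $\Irr_0(B)$ is a single orbit for nilpotent $B$.

(2) The principal block $B_0$ is not nilpotent, so $\ell$ divides $s(B_0)$. Here $U(B_0)$ consists of the characters in $B_0$ whose degree and determinantal order are prime to $\ell$. Its linear members form a group of order prime to $\ell$. Therefore the sum of $\chi(1)^2$ over its nonlinear members is prime to $\ell$, and one of them has a $\gal$-orbit of length prime to $\ell$.
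\end{proof}

\section{Blocks of disconnected reductive groups}\label{sec:disconnected}

In this section reductive groups are defined over $\overline{\mathbb F}_p$ and need not be connected, $F$ is a Frobenius endomorphism for an $\mathbb F_q$-structure, and $\ell\ne p$. An italic letter denotes the group of $F$-fixed points of the corresponding boldface group. For a reductive group $\hat\bH$ we write $\bH:=\hat\bH^\circ$, and $\cE(\hat H,1)$ for the set of irreducible characters of $\hat H$ lying above unipotent characters of $H$. Their linear combinations are called \emph{unipotent class functions}. For an $\ell$-element $x$ and a class function $f$, the function $d^xf$ on the centralizer of $x$ takes the value $f(xy)$ at $\ell$-regular elements $y$ and vanishes elsewhere.

\subsection{Lusztig restriction and decomposition maps}

Let $\hat\bL\le\hat\bH$ be a closed $F$-stable subgroup whose identity component $\bL$ is a Levi complement of a parabolic subgroup $\bP$ of $\bH$, and suppose that $\hat\bL$ normalizes $\bP$. Lusztig induction $R_{\hat\bL}^{\hat\bH}$ and its adjoint $\sR_{\hat\bL}^{\hat\bH}$ are then defined with respect to $\bP$ as in \cite{DM94}. We use the following properties, for which see \cite[Sec.~2]{DM94} and \cite[Sec.~7, Lems.~7.2, 7.3]{RSF}.
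\begin{enumerate}
\item[(R1)] We have $\Res^{\hat L}_L\circ\sR_{\hat\bL}^{\hat\bH}=\sR_\bL^\bH\circ\Res^{\hat H}_H$. If $\bL=\bH$, then $\sR_{\hat\bL}^{\hat\bH}$ is ordinary restriction.
\item[(R2)] Lusztig induction and restriction preserve unipotent class functions.
\item[(R3)] For every $\ell$-element $x\in L$ we have $d^x\circ\sR_{\hat\bL}^{\hat\bH}=\sR_{\C_{\hat\bL}(x)}^{\C_{\hat\bH}(x)}\circ d^x$.
\end{enumerate}
Recall also that $\Z(\bH)^F$ lies in the kernel of every member of $\cE(\hat H,1)$.

The proofs in \cite{CE94} and \cite{RSF} proceed by induction on centralizers of $\ell$-elements and rely on basic sets. We keep the induction and replace basic sets by the next lemma, which can be checked one coset at a time.

\begin{lemma}\label{lem:local}
Suppose that $\ell$ is good for $\bH$. Let $f$ be a unipotent class function on $\hat H$ and let $x\in H$ be an $\ell$-element. Then $d^xf=d^1f'$ for some unipotent class function $f'$ on $C:=\C_{\hat H}(x)$.
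\end{lemma}

\begin{proof}
As $\ell$ is good, $\bM:=\C^\circ_\bH(x)$ is a Levi subgroup of $\bH$ \cite[Prop.~13.16]{CE04}. We claim that every $\ell$-regular $\sigma\in C$ normalizes a parabolic subgroup of $\bH$ with Levi complement $\bM$. To see this we may pass to the adjoint quotient of $\bH$, where $\Z(\bM)$ is a torus containing $x$. Let $n$ be the order of $\sigma$. The map $t\mapsto t\,{}^\sigma t\cdots{}^{\sigma^{n-1}}t$ sends $\Z(\bM)$ onto a torus $\bT$ centralized by $\sigma$. This torus contains $x^n$ and hence $x$, so its centralizer is $\bM$. A generic cocharacter of $\bT$ defines the required parabolic subgroup.

So we can form $f_\sigma:=\sR_{\bM\langle\sigma\rangle}^{\hat\bH}(f)$, which is unipotent by (R2). By (R3) and (R1), and since $x\in\Z(\bM)^F$,
\[
f(xy)=f_\sigma(xy)=f_\sigma(y)\qquad\text{for all $\ell$-regular }y\in M\sigma.
\]
In each coset of $M$ in $C$ that contains an $\ell$-regular element choose one such element $\sigma$, and let $g$ agree with $f_\sigma$ on that coset. Let $g$ vanish on the other cosets. Then $g$ agrees with $d^xf$ on all $\ell$-regular elements of $C$.

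For each $y\in C$, the function $m\mapsto g(my)$ on $M$ is a linear combination of matrix coefficients of unipotent representations. This property is preserved under conjugation by $C$, and a class function on $C$ has it exactly when it is unipotent. We may therefore take for $f'$ the average of the $C$-conjugates of $g$.
\end{proof}

For a central idempotent $e$ of $\cO\hat H$, write $e.f$ for the component of $f$ in the blocks making up $e$. If $Z$ is an $\ell$-subgroup of $\hat H$, let $e^{(Z)}$ be the central idempotent of $\cO\C_{\hat H}(Z)$ lifting $\Br_Z(e)$.

\begin{proposition}\label{prop:brauer}
Suppose that $\ell$ is good for $\bH$. Let $\hat\bL$ and $\bP$ be as above, and suppose that $Z\le\Z(\bL)^F$ is an $\ell$-subgroup with $\bL=\C^\circ_\bH(Z)$ and $\hat\bL=\bL\,\C_{\hat H}(Z)$. Let $f=d^1f_1$ with $f_1$ a unipotent class function on $\hat H$. Then $\sR_{\hat\bL}^{\hat\bH}(f)$ does not depend on $\bP$, and
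\[
\sR_{\hat\bL}^{\hat\bH}(e.f)=e^{(Z)}.\,\sR_{\hat\bL}^{\hat\bH}(f)
\]
for every central idempotent $e$ of $\cO\hat H$.
\end{proposition}

\begin{proof}
We use induction on the number of elements of $Z$ that are not central in $\hat\bH$. If there are none, then $\bL=\bH$ and $\hat L=\hat H$, Lusztig restriction is the identity, and $e^{(Z)}=e$.

Otherwise let $x\in Z$ be noncentral and put $\hat\bM:=\C_{\hat\bH}(x)$. This group contains $\hat\bL$, and $\ell$ is good for its identity component. The function $\sR_{\hat\bL}^{\hat\bH}(f_1)$ is unipotent, so $d^1$ and $d^x$ agree on it. Applying (R3) to $1$ and to $x$ gives
\begin{equation}\label{eq:step}
\sR_{\hat\bL}^{\hat\bH}(f)=d^1\,\sR_{\hat\bL}^{\hat\bH}(f_1)=d^x\,\sR_{\hat\bL}^{\hat\bH}(f_1)=\sR_{\hat\bL}^{\hat\bM}(d^xf_1).
\end{equation}
By Lemma \ref{lem:local}, the inductive hypothesis applies to $\hat\bM$ and $d^xf_1$. This proves independence of $\bP$.

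By Brauer's second main theorem, $e.f=d^1(e.f_1)$ and $d^x(e.f_1)=e^{(\langle x\rangle)}.d^xf_1$. We apply \eqref{eq:step} to $e.f_1$, then the inductive hypothesis, and then \eqref{eq:step} to $f_1$:
\[
\sR_{\hat\bL}^{\hat\bH}(e.f)=\sR_{\hat\bL}^{\hat\bM}(e^{(\langle x\rangle)}.d^xf_1)=e^{(Z)}.\,\sR_{\hat\bL}^{\hat\bM}(d^xf_1)=e^{(Z)}.\,\sR_{\hat\bL}^{\hat\bH}(f).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}

Assume the hypotheses of Theorem \ref{thm:E}, let $d$ be the order of $q$ modulo $\ell$, and put $Z:=\Z(\bL)^F_\ell$. We use the following results of Cabanes--Enguehard (see \cite{CE94}, \cite[Lem.~4.16, Sec.~5.2]{CE99} and \cite[Ch.~22]{CE04}; compare the proof of \cite[Lem.~7.8]{RSF}).
\begin{itemize}
\item The pair $(\bL,\lambda)$ is determined by $b$ up to $G$-conjugacy, and the unipotent characters in $b$ are the constituents of $R_\bL^\bG(\lambda)$.
\item We have $\bL=\C^\circ_\bG(Z)$ and $L=\C_G(Z)$. The block $b_L$ of $\lambda$ has defect group $Z$ and canonical character $\lambda$.
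\item The pair $(Z,b_L)$ is normal in a maximal $b$-Brauer pair $(D,e_D)$, and $Z$ is characteristic in $D$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:E}]
(1) Let $\bS$ be the Sylow $d$-torus of $\Z(\bL)^\circ$, so that $\bL=\C_\bG(\bS)$. On the cocharacter lattice $Y$ of $\bS$, the map $F$ acts as $q\phi$ with $\Phi_d(\phi)=0$. Thus $Y$ is a projective module over $\ZZ[\zeta_d]$, with $\zeta_d$ acting as $\phi$. The ideal $\mathfrak l:=(\ell,q\zeta_d-1)$ is an unramified prime above $\ell$, and $Y/\mathfrak lY$ is a quotient of the $\ell$-part of $Y/(F-1)Y\cong\bS^F$.

Let $a\in\hat L$. It normalizes $\bL$ and $\bS$, and acts on $Y$ as a $\ZZ[\zeta_d]$-linear automorphism of finite order. It centralizes $\bS^F_\ell\le Z$, so it is trivial modulo $\mathfrak l$. Since $\ell$ is odd and $\mathfrak l$ is unramified, the congruence subgroup of level $\mathfrak l$ is torsion-free by Minkowski's lemma. Hence $\hat\bL$ centralizes $\bS$, and it normalizes the parabolic subgroup defined by a generic cocharacter of $\bS$.

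(2) Put $A:=\N_{\hat G}(Z)=\N_{\hat G}(\bL)$. As $\hat L=\C_A(Z)$, each block $c$ of $\hat L$ is covered by a unique block of $A$, namely $c^A$ \cite[Cor.~9.21]{Nav98}. In the same way $b_L$ is covered by a unique block $b'$ of $\N_G(Z)$. So $c\mapsto c^A$ is a bijection from the $\N_{\hat G}(\bL,\lambda)$-orbits of blocks covering $b_L$ onto the blocks of $A$ covering $b'$.

The block $b'$ induces to $b$ and has defect group $D$. Since $Z$ is characteristic in $D$, we have $\N_{\hat G}(D)\le A$, and $b$ and $b'$ have the same Brauer correspondent. We now apply the Harris--Kn\"orr theorem \cite[Thm.~9.28]{Nav98} to $G\lhd\hat G$ and to $\N_G(Z)\lhd A$. It shows that induction is a bijection from the blocks of $A$ covering $b'$ onto the blocks of $\hat G$ covering $b$.

(3) Let $\hat\chi\in\cE(\hat G,1)$, let $e$ be the idempotent of its block, and put
\[
h:=d^1\,\sR_{\hat\bL}^{\hat\bG}(\hat\chi)=\sR_{\hat\bL}^{\hat\bG}(d^1\hat\chi).
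\]
By Proposition \ref{prop:brauer}, $h=e^{(Z)}.h$. So if the $c$-component of $h$ is nonzero, then $c$ occurs in $\Br_Z(e)$, which means that $\hat\chi$ lies in $c^{\hat G}$.

Conversely, suppose that $\hat\chi$ lies in $c^{\hat G}$. This block covers $b$, so $\hat\chi$ lies above a unipotent character $\chi\in\Irr(b)$. For any unipotent character $\chi'$ of $G$, the $b_L$-component of $d^1\,\sR_\bL^\bG(\chi')$ is $\langle\chi',R_\bL^\bG(\lambda)\rangle\,d^1\lambda$. It is nonzero exactly when $\chi'\in\Irr(b)$, and it is independent of the parabolic subgroup by Proposition \ref{prop:brauer}. The stabilizer of $b$ in $\hat G$ is $G\N_{\hat G}(\bL,\lambda)$, so the constituents of $\Res^{\hat G}_G\hat\chi$ lying in $b$ are conjugate to $\chi$ under $\N_{\hat G}(\bL,\lambda)$. They therefore all have the same nonzero multiplicity in $R_\bL^\bG(\lambda)$. By (R1), the $b_L$-component of $\Res^{\hat L}_Lh$ is nonzero.

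It follows that $h$ has a nonzero component in some block $c'$ covering $b_L$. By the first paragraph $(c')^{\hat G}=c^{\hat G}$, so $c'$ is $A$-conjugate to $c$ by (2). Finally $h$ is $A$-invariant, since it does not depend on the parabolic subgroup. Thus its $c$-component is nonzero.

(4) The character $\lambda$ has defect zero as a character of $L/Z$. If $\ell\nmid|\hat L:L|$, the same holds for each $\hat\lambda\in\Irr(\hat L\mid\lambda)$ as a character of $\hat L/Z$. As $Z$ is central in $\hat L$, each block $c$ covering $b_L$ contains exactly one such $\hat\lambda$, and this is its only character trivial on $Z$. So the $c$-component of $h$ is $\langle\hat\chi,R_{\hat\bL}^{\hat\bG}(\hat\lambda)\rangle\,d^1\hat\lambda$. The claim follows from (3) and (R2).
\end{proof}

\section{Two examples}\label{sec:example}

\begin{example}
Unimodularity cannot be weakened to height zero in Theorems \ref{thm:A} and \ref{thm:B}. Let $\ell=2$ and let $\theta$ be the nontrivial character of a central subgroup of order $2$. If $G$ is cyclic of order $4$, then both extensions of $\theta$ are irrational. If $G$ is quaternion of order $8$, then no character of height zero lies above $\theta$.
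\end{example}

\begin{example}
We close with a case in which the classical canonical extension is not available. Let $G=\mathfrak S_7$, $N=\mathfrak A_7$ and $\ell=2$, and let $\chi$ be the nontrivial constituent of the natural permutation character. Its block has as defect group a Sylow $2$-subgroup $D$ of $\mathfrak S_4$, with the fusion system of $\mathfrak S_4$. Here $\chi(ue_u)=\chi(u)$ for all $u\in D$, and with $S=D\times\langle(5\,6)\rangle$ we find
\[
\begin{array}{c|cccc}
\text{cycle type of }u&1&2&2^2&4\\ \hline
\chi(u)&6&4&2&2\\
|u^G\cap S|&1&3&5&2\\
|u^\cF|&1&2&3&2\\
\chi^\natural(u)&3&3&5/3&1
\end{array}
\]
Let $\rho\in\Irr(D)$ have degree $2$, let $\beta:=\det\rho$, and let $\alpha$ be the nontrivial linear character of $D$ that is trivial on transpositions. Then
\[
\chi^\natural=2\cdot1_D+\tfrac23\alpha-\tfrac13\beta+\tfrac13\rho,
\]
so denominators prime to $\ell$ do occur, and $\det\chi^\natural=1_D$. Thus Theorem \ref{thm:A} selects $\chi$ as the canonical extension of $\Res^G_N\chi$. The two extensions $\chi$ and $\mathrm{sgn}\cdot\chi$ have the same ordinary determinant, since their degree is even.
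\end{example}

\end{document}
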